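\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{From Vlasov equation to local degenerate Cahn-Hilliard equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the local degenerate Cahn-Hilliard equation directly from the Vlasov model of Elbar, Mason, Perthame and Skrzeczkowski, by sending the mean free path $\eps$ and the two interaction ranges $\eta$, $\alpha$ to zero together. When $\eps=o(\eta^{1+d/4})$, convergence to weak solutions holds globally in time, in every dimension $d$, for ill-prepared data which may contain vacuum. A double-well potential can be included. The second-order estimate that the kinetic equation lacks is recovered on most time intervals of length $\eps^2$, by means of optimal transport and the heat flow. On the torus, for a smaller class of kernels and as long as the limit is smooth and positive, we also obtain the rate $\eps+\eta^2+\alpha^2$ with no relation between the parameters.
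\end{abstract}

\section{Introduction}

This paper is concerned with the Vlasov-Cahn-Hilliard equation
\begin{equation}\label{eq:V}
\begin{cases}
\eps^2\p_t f+\eps\,\xi\cdot\nabla_x f-\eps\nabla\Phi\cdot\nabla_\xi f=\varrho M(\xi)-f,\qquad t\ge0,\ x\in\R^d,\ \xi\in\R^d,\\[3pt]
\varrho(t,x)=\int_{\R^d}f(t,x,\xi)\diff\xi,\qquad f(0)=f^0,
\end{cases}
\end{equation}
where $M(\xi)=(2\pi D)^{-d/2}e^{-|\xi|^2/(2D)}$ and $D>0$. The potential is built from a short-range kernel $\omega_\eta=\eta^{-d}\omega^S(\cdot/\eta)$, a long-range kernel $\omega^L_\alpha=\alpha^{-d}\omega^L(\cdot/\alpha)$ and a bulk energy $V$:
\begin{equation}\label{eq:pot}
u=\omega_\eta\star\varrho,\qquad B_\alpha u=\frac{u-\omega^L_\alpha\star u}{\alpha^2},\qquad \mu=B_\alpha u+V'(u),\qquad \Phi=\omega_\eta\star\mu .
\end{equation}
The model of \cite{EMPS} corresponds to $V=0$ and $\eta=1$. Both kernels are even probability densities, and we require that, for some $\kappa>0$,
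\begin{gather}
\omega^L\in C_c^\infty(\R^d),\qquad \int y_iy_j\,\omega^L(y)\diff y=2\kappa\,\delta_{ij},\label{as:L}\\
\omega^S\in H^{12}(\R^d)\cap C^1(\R^d),\qquad \omega^S(x)+|\nabla\omega^S(x)|\le C(1+|x|)^{-d-3}.\label{as:S}
\end{gather}
Gaussian kernels $\omega^S$ and smooth compactly supported ones are admissible. The function $V\in C^2([0,\infty))$ satisfies $V(0)=V'(0)=0$, $V''\ge-\lambda$ for some $\lambda\ge1$, and one of the conditions
\begin{equation}\label{as:V}
\text{(a)}\ \ V''\text{ is bounded};\qquad\quad \text{(b)}\ \ d\le3,\quad |V''(s)|\le C(1+s^2),\quad \alpha\le\eta^{5/4}.
\end{equation}
Case (b) contains the double well $V(s)=s^2(1-s)^2$. The initial datum is a probability density with
\begin{equation}\label{as:data}
\int_{\R^{2d}}\big(|x|^2+|\xi|^2+|\log f^0|\big)f^0\diff x\diff\xi<\infty,\qquad \varrho^0:=\int_{\R^d}f^0\diff\xi\in H^1(\R^d).
\end{equation}
For fixed parameters the force is bounded and Lipschitz. The method of characteristics and a standard fixed point argument therefore give a global solution $f\in C([0,\infty);L^1(\R^{2d}))$, which preserves mass and propagates moments. This is the solution considered below.

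\subsection{The macroscopic limit}

Let $J=\eps^{-1}\int\xi f\diff\xi$ be the flux and $P=\int\xi\otimes\xi\,f\diff\xi$ the stress. The first two moments of \eqref{eq:V} are
\begin{equation}\label{eq:mom}
\p_t\varrho+\dv J=0,\qquad \eps^2\p_tJ+J+\dv P+\varrho\nabla\Phi=0 .
\end{equation}
When $\eps,\eta,\alpha\to0$, one expects $f\approx\varrho M$ and $B_\alpha\approx-\kappa\Delta$, which leads to the local degenerate Cahn-Hilliard equation
\begin{equation}\label{eq:CH}
\p_t\varrho-D\Delta\varrho-\dv\big(\varrho\nabla(-\kappa\Delta\varrho+V'(\varrho))\big)=0 .
\end{equation}
In \cite{EMPS} the range $\eta$ is fixed and the limit equation is nonlocal. The direct passage from \eqref{eq:V} to \eqref{eq:CH}, and the addition of a double well, are left there as open problems. Our main result is the following.

\begin{theorem}[Limit $\eps,\eta,\alpha\to0$]\label{thm:main}
Let $d\ge1$ and $T>0$. Assume \eqref{as:L}--\eqref{as:data}, and let $f_n$ solve \eqref{eq:V}--\eqref{eq:pot} with parameters $\eps_n,\eta_n,\alpha_n\to0$ such that
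\begin{equation}\label{as:scale}
\theta_n:=\eps_n^2\,\eta_n^{-2-d/2}\longrightarrow0 .
\end{equation}
Then, along a subsequence and for all $1\le p<\infty$,
\[
\varrho_n\to\varrho\ \text{ in }L^p_tL^1_x,\qquad f_n\to\varrho M\ \text{ in }L^p_tL^1_{x,\xi},\qquad u_n\to\varrho\ \text{ in }C([0,T];L^2_x),
\]
and $\|\nabla u_n(t)-\nabla\varrho(t)\|_{L^2}\to0$ in measure on $(0,T)$. The limit belongs to $L^\infty_tH^1_x\cap L^2_tH^2_x$, satisfies $V'(\varrho)\in L^\infty_tL^2_x$, and solves \eqref{eq:CH} in the following sense: for all $\phi\in C_c^\infty([0,T)\times\R^d)$,
\begin{equation}\label{eq:weak}
\int\varrho^0\phi(0)\diff x+\int_0^T\!\!\int\Big[\varrho\,\p_t\phi+D\varrho\Delta\phi+\big(-\kappa\Delta\varrho+V'(\varrho)\big)\dv(\varrho\nabla\phi)\Big]\diff x\diff t=0 .
\end{equation}
\end{theorem}

Condition \eqref{as:scale} can be removed while the limit is smooth. We state this on $\T^d=(\R/2\pi\mathbb Z)^d$, where classical parabolic theory provides a local smooth solution for every smooth positive datum. The convolutions in \eqref{eq:pot} then act on periodic functions.

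\begin{theorem}[Convergence rate for arbitrary scalings]\label{thm:rate}
Let $V=0$. Assume \eqref{as:L}, \eqref{as:S} and
\begin{equation}\label{as:Bessel}
\widehat{\omega^S}(k)>0,\qquad |k|\,|\nabla\widehat{\omega^S}(k)|\le C\,\widehat{\omega^S}(k)\qquad\text{for all }k\in\R^d.
\end{equation}
Let $r>0$ be a smooth solution of \eqref{eq:CH} on $[0,T]\times\T^d$ with unit mass, and let $f$ solve \eqref{eq:V}--\eqref{eq:pot} on $\T^d\times\R^d$ with $f^0=r(0)M$. There are $\eps_0,C>0$ such that, for all $\eps\in(0,\eps_0]$ and $\eta,\alpha\in(0,1]$,
\[
\sup_{0\le t\le T}\|f(t)-r(t)M\|_{L^1_{x,\xi}}\le C\,(\eps+\eta^2+\alpha^2).
\]
\end{theorem}

\begin{remark}
$\bullet$ With the choice $\alpha=\eps$ of \cite{EMPS}, Theorem~\ref{thm:main} applies to $\eta=\eps^\beta$ for all $0<\beta<4/(d+4)$, in both cases of \eqref{as:V}. In case {\rm(a)}, $\alpha$ may vanish at any speed.
\\ $\bullet$ For $d\le3$, condition \eqref{as:scale} allows $\eps\gg\eta^2$. Formally, when $\alpha\le\eta$, capillary waves of length $\eta$ have period $\eps\eta^2$. They then oscillate many times during the collision time $\eps^2$, so the dynamics at scale $\eta$ is not overdamped.
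\\ $\bullet$ The Bessel kernels $\widehat{\omega^S}(k)=(1+|k|^2)^{-\ell}$ with $2\ell>12+d$ satisfy \eqref{as:S} and \eqref{as:Bessel}. Gaussians do not satisfy \eqref{as:Bessel}.
\\ $\bullet$ By Taylor's formula, the coefficient $\kappa$ equals $\delta/2$, where $\delta$ is the second moment of $\omega^L$ in the notation of \cite{EMPS}.
\end{remark}

\subsection{Contents of the paper}

Section~\ref{sec:est} contains the uniform estimates, and in particular the second-order bound on which Theorem~\ref{thm:main} rests. That theorem is proved in Section~\ref{sec:lim}, and Theorem~\ref{thm:rate} in Section~\ref{sec:rate}. Section~\ref{sec:concl} lists what remains open. The two appendices contain the proofs of a transport inequality and of two auxiliary lemmas.

\subsection{Literature review and relation to earlier work}

\paragraph{From kinetic models to the Cahn-Hilliard equation.}
Takata and Noguchi \cite{TN} proposed a kinetic model of phase transition and formally computed its Cahn-Hilliard limit. Elbar, Mason, Perthame and Skrzeczkowski \cite{EMPS} introduced the kernel $\omega^S$ and justified the limit $\eps=\alpha\to0$ at fixed $\eta$. Elbar, Perthame and Skrzeczkowski \cite{EPS} then let $\eta\to0$ in the resulting parabolic equation; see also \cite{ES} for a related nonlocal model. These two results are the closest to ours. For $V=0$, a diagonal argument combines them into a joint limit along \emph{some} sequence $\eps_n$, which depends on the data and is not quantified. To our knowledge, no joint limit for \eqref{eq:V} was known in an explicit range of parameters.

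\paragraph{Relative entropy methods.}
Lattanzio and Tzavaras \cite{LT} obtained smooth solutions of the Cahn-Hilliard equation as high-friction limits of the Euler-Korteweg system. Elbar, Gwiazda, Skrzeczkowski and \'Swierczewska-Gwiazda \cite{EGSS} reached weak solutions from a nonlocal version of that system. Their data are positive and well prepared, and their friction parameter is chosen after the interaction range. Choi and Jung \cite{CJ} treat diffusive limits of Vlasov-Fokker-Planck equations with a fixed Riesz interaction. The proof of Theorem~\ref{thm:rate} belongs to this family of arguments and uses a commutator estimate of the kind familiar from modulated energies \cite{Se}. What it adds is the treatment of the relaxation operator and uniformity in $\eta$ and $\alpha$.

\paragraph{Optimal transport.}
In \cite{EPS}, the $H^2$ bound comes from the dissipation of $\int\varrho\log\varrho$. No such identity is available for \eqref{eq:V}, and this is the obstacle pointed out in \cite{EMPS}. We use instead a second-order differential inequality for the Wasserstein distance. The computation behind it is due to Lu \cite{Lu}, and a kinetic evolution variational inequality appears in Li and Lu \cite{LL}, in both cases for Langevin dynamics and with applications to entropy decay. Proposition~\ref{prop:EVI} adapts Lu's argument to \eqref{eq:V}. Gaining regularity by comparison with the heat flow is the flow interchange idea of Matthes, McCann and Savar\'e \cite{MMS}. The new step is Proposition~\ref{prop:window}, where a time interval of length $\eps^2$ plays the role of one step of a minimizing movement scheme. This estimate also replaces the averaging lemma used in \cite{EMPS}.

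\section{Entropy, energy, and second-order estimates}\label{sec:est}

In this section the assumptions of Theorem~\ref{thm:main} hold, $n$ is large, and the index $n$ is omitted. In particular $\theta\le1$. The constants $c,C>0$ do not depend on $\eps,\eta,\alpha$. We write $W_p$ for the Wasserstein distances, $G_s$ for the kernel of $e^{s\Delta}$, and
\[
H(g)=\int g\log g\diff x,\qquad I(g)=\int\frac{|\nabla g|^2}{g}\diff x .
\]
We set $\hat g(k)=\int e^{-ik\cdot x}g\diff x$ and include the factor $(2\pi)^{-d}$ in $\diff k$.

The symbol of $B_\alpha$ is $b_\alpha(k)=\alpha^{-2}(1-\widehat{\omega^L}(\alpha k))$. By \eqref{as:L},
\begin{equation}\label{eq:symbol}
c\le\frac{b_\alpha(k)}{\min(|k|^2,\alpha^{-2})}\le C,\qquad \big|b_\alpha(k)-\kappa|k|^2\big|\le C\alpha^2|k|^4,\qquad |k|\,|\nabla b_\alpha(k)|\le Cb_\alpha(k).
\end{equation}
Hence there is $K_0$ such that $b_\alpha(k)\ge2\lambda$ for $|k|\ge K_0$ and all small $\alpha$. We define
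\[
m(k)=b_\alpha(k)\,\widehat{\omega^S}(\eta k)^2,\qquad Q(g)=\int m\,|\hat g|^2\diff k,\qquad N(g)=\int|k|^2m\,|\hat g|^2\diff k .
\]
Thus $Q(\varrho)$ and $N(\varrho)$ are nonlocal versions of $\kappa\|\nabla\varrho\|_2^2$ and $\kappa\|\Delta\varrho\|_2^2$. Since $\omega^S\in H^{12}$, a change of variables gives
\begin{equation}\label{eq:tail}
\int_{|k|>1/a}|k|^{2j}\,\widehat{\omega^S}(\eta k)^2\diff k\le C\eta^{-2j-d}(a/\eta)^{24-2j},\qquad j=1,2,\quad a>0 .
\end{equation}

The local relative entropy, the dissipation and the free energy are
\begin{gather*}
h=D\int f\log\frac f{\varrho M}\diff\xi,\qquad \cD=\frac D{\eps^2}\int(f-\varrho M)\log\frac f{\varrho M}\diff\xi,\\
\cF=\int h\diff x+DH(\varrho)+\frac12Q(\varrho)+\int V(u)\diff x .
\end{gather*}
The first two terms of $\cF$ add up to $\iint(D\log f+|\xi|^2/2)f$ plus a constant. We recall the free energy inequality
\begin{equation}\label{eq:free}
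\cF(t)+\int_0^t\!\!\int\cD\diff x\diff t'\le\cF(0),\qquad t\ge0 .
\end{equation}
It is obtained in \cite[Section 2]{EMPS} for $V=0$. That computation uses the potential only through the fact that the potential energy has time derivative $\int\Phi\,\p_t\varrho$, which is true for \eqref{eq:pot} as well.

\begin{theorem}[Uniform estimates]\label{thm:est}
The following bounds hold on $(0,T)$.
\begin{enumerate}[label=(\Alph*)]
\item\label{A} $\displaystyle\sup_t\Big(\int|x|^2\varrho+|H(\varrho)|+Q(\varrho)+\|u\|_2+\|V'(u)\|_2\Big)+\|\cD\|_{L^1_{t,x}}\le C$.
\item\label{B} $\big\||J|^2/\varrho\big\|_{L^1_{t,x}}\le C$, \ and \ $\|P-D\varrho\,\Id\|_{L^1_{t,x}}+\|f-\varrho M\|_{L^1_{t,x,\xi}}\le C\eps$.
\item\label{C} There is a smooth function $\psi:[0,T]\to[0,1]$ such that
\[
\|1-\psi\|_{L^1}+\|\eps^2\psi'\|_{L^2}^2\le C(\theta^2+\eps^2),\qquad \int_0^T\psi\,\big(N(\varrho)+\|\mu\|_2^2\big)\diff t\le C .
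\]
\item\label{D} $\|\varrho(\cdot,\cdot+y)-\varrho\|_{L^1_{t,x}}\le C(|y|+\eps+\theta^2)$ for all $y\in\R^d$.
\end{enumerate}
\end{theorem}

Estimates \ref{A} and \ref{B} come from \eqref{eq:free} and the following classical property of Gaussians.

\begin{lemma}[Moments and entropy]\label{lem:mom}
Where $\varrho>0$, the matrix $\Theta=P-\eps^2J\otimes J/\varrho$ is positive definite and
\begin{equation}\label{eq:gauss}
\eps^2\frac{|J|^2}\varrho+\tr\Theta-dD\varrho-D\varrho\log\det\frac\Theta{D\varrho}\le2h\le2\eps^2\cD .
\end{equation}
In particular, $|J|^2\le2\varrho\cD$ and $|P-D\varrho\,\Id|\le C(\sqrt{\varrho h}+h)$.
\end{lemma}

\begin{proof}
The probability density $f/\varrho$ has mean $\eps J/\varrho$ and covariance $\Theta/\varrho$. Among densities with these moments, the Gaussian has the smallest entropy relative to $M$. Computing that entropy gives the first inequality. The second holds because $\int\varrho M\log(\varrho M/f)\diff\xi\ge0$.

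If $l_i$ are the eigenvalues of $\Theta/(D\varrho)$, the left side of \eqref{eq:gauss} equals $\eps^2|J|^2/\varrho+D\varrho\sum_iy_i$, with $y_i=l_i-1-\log l_i\ge0$. The last two claims follow, since $|l_i-1|\le C(\sqrt{y_i}+y_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:est}, \ref{A} and \ref{B}]
Along a solution of the continuity equation, the speed in $W_2$ is at most $(\int|J|^2/\varrho)^{1/2}$, see \cite[Theorem 8.3.1]{AGS}. Therefore
\begin{equation}\label{eq:speed}
W_2^2(\varrho(t),\varrho(t'))\le2(t'-t)\int_t^{t'}\!\!\int\cD,\qquad t<t' .
\end{equation}
Let $a(t)=\int_0^t\int\cD$, which is finite by \eqref{eq:free}. Jensen's inequality with the weight $e^{-|x|}$ and \eqref{eq:speed} give
\[
H(\varrho(t))\ge-C-\int|x|\varrho(t)\ge-C-C\sqrt{a(t)}.
\]
Next, $V(u)\ge-\lambda u^2/2$. Splitting frequencies at $K_0$ and using $|\hat u|\le1$, we also have $\lambda\|u\|_2^2\le\frac12Q(\varrho)+C$. Finally $\cF(0)\le C$ by \eqref{as:V}, \eqref{as:data} and \eqref{eq:symbol}. So \eqref{eq:free} yields $\frac14Q(\varrho(t))+a(t)\le C+C\sqrt{a(t)}$. With \eqref{eq:free} and \eqref{eq:speed}, this bounds all the terms in \ref{A} except $V'(u)$.

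In case (a), $|V'(u)|\le Cu$. In case (b), \eqref{eq:tail} with $j=1$ and $a=\alpha\le\eta^{5/4}$ gives
\[
\|\nabla u\|_2^2\le CQ(\varrho)+C\eta^{-2-d+11/2}\le C .
\]
We conclude using $|V'(u)|\le C(u+u^3)$ and $H^1\subset L^6$.

Estimate \ref{B} follows from Lemma~\ref{lem:mom} and Pinsker's inequality $\|f-\varrho M\|_{L^1_{x,\xi}}^2\le\frac2D\int h\diff x$.
\end{proof}

For \ref{C} and \ref{D} we compare $\varrho(t)$ with a fixed density. Let $\Gamma(t)=\|\nabla^2\Phi(t)\|_\infty$. The next inequality is proved in Appendix~\ref{app:EVI}.

\begin{proposition}[Transport inequality]\label{prop:EVI}
Let $\sigma$ be a probability density with finite second moment and finite entropy, and let $q(t)=\frac12W_2^2(\varrho(t),\sigma)$. Then, in the sense of distributions on $(0,T)$,
\begin{equation}\label{eq:EVI}
\eps^2q''+q'+D\big(H(\varrho)-H(\sigma)\big)+\int\Phi\,(\varrho-\sigma)\diff x\le2\int h\diff x+\Gamma q .
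\end{equation}
\end{proposition}

We average this inequality over the collision time $\tau=\eps^2$. Fix $0\le\chi\in C_c^\infty(-1,1)$ with $\int\chi=1$, and let $\chi_\tau=\tau^{-1}\chi(\cdot/\tau)$. For $t_0\in(\tau,T-\tau)$, set
\[
\av g=\int\chi_\tau(t-t_0)\,g(t)\diff t,\qquad \Lambda=\Lambda(t_0)=1+\frac1\tau\int_{t_0-\tau}^{t_0+\tau}\!\!\int\cD\diff x\diff t .
\]

\begin{proposition}[Estimates over one collision time]\label{prop:window}
There is $c_*>0$ such that, whenever $\theta^2\Lambda(t_0)\le c_*$,
\[
\av{N(\varrho)+\|\mu\|_2^2}\le C\Lambda,\qquad \av{\|\varrho(\cdot,\cdot+y)-\varrho\|_{L^1_x}}\le C\sqrt\Lambda\,(|y|+\eps).
\]
\end{proposition}

\begin{proof}
\emph{Step 1. The comparison density.} For $s\in(0,\tau]$ to be chosen, let
\[
\bar\varrho=\av\varrho,\qquad \sigma=G_s\star\bar\varrho,\qquad Z=\av{H(\varrho)}-H(\sigma).
\]
The entropy is convex. Along the heat flow its derivative is $-I$, the function $I$ is nonincreasing, and the speed in $W_2$ is at most $\sqrt I$. Hence
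\begin{equation}\label{eq:heat}
Z\ge\int_0^sI(G_{s'}\star\bar\varrho)\diff s'\ge sI(\sigma),\qquad W_2^2(\bar\varrho,\sigma)\le sZ .
\end{equation}
By \eqref{eq:speed} and the convexity of $W_2^2$, for $|t-t_0|\le\tau$ we have
\begin{equation}\label{eq:close}
W_2^2(\varrho(t),\bar\varrho)\le4\tau^2\Lambda,\qquad\text{and so}\qquad q(t)\le4\tau^2\Lambda+sZ .
\end{equation}
We test \eqref{eq:EVI} with $\chi_\tau(\cdot-t_0)$. The derivatives of $q$ are moved onto the test function, for which $\tau\|\chi_\tau''\|_1+\|\chi_\tau'\|_1=C/\tau$. Also $\av{\int h}\le C\tau\Lambda$ by \eqref{eq:gauss}. With $\gamma=1+\tau\av\Gamma$, we obtain
\[
DZ+\av{\int\Phi(\varrho-\sigma)}\le C_1\gamma\Big(\tau\Lambda+\frac s\tau Z\Big).
\]
Here $\gamma$ is finite, and neither $C_1$ nor $\gamma$ depends on $s$. We choose $s=c_1\tau/\gamma$ with $c_1=\min(1,D/(2C_1))$, so that
\begin{equation}\label{eq:step1}
\frac D2Z+\av{\int\Phi(\varrho-\sigma)}\le C_1\gamma\tau\Lambda .
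\end{equation}

\emph{Step 2. The interaction term.} With $\bar u=\av u$, we have $\int\Phi(\varrho-\sigma)=\int\mu\,(u-G_s\star\bar u)$. Write $\mu=V_c'(u)+(B_\alpha-\lambda)u$, where $V_c(u)=V(u)+\lambda u^2/2$ is convex. By convexity, and then Jensen's inequality in time and space,
\[
\av{\int V_c'(u)(u-G_s\star\bar u)}\ge\av{\int V_c(u)}-\int V_c(G_s\star\bar u)\ge0 .
\]
By Plancherel's formula, the linear part contributes $\int(b_\alpha-\lambda)\,\widehat{\omega^S}(\eta k)^2\beta(k)\diff k$, where
\[
\beta=\av{|\hat\varrho|^2}-e^{-s|k|^2}|\hat{\bar\varrho}|^2=\av{|\hat\varrho-\hat{\bar\varrho}|^2}+(1-e^{-s|k|^2})|\hat{\bar\varrho}|^2\ge0 .
\]
For $|k|\le K_0$, we use $|\hat\varrho-\hat{\bar\varrho}|\le|k|W_2(\varrho,\bar\varrho)$ and \eqref{eq:close} to get $\beta\le K_0^2(4\tau^2\Lambda+s)\le C\tau\Lambda$. For $|k|\le1/\eps$, we have $s|k|^2\le1$, hence
\[
\beta\ge(1-e^{-s|k|^2})\av{|\hat\varrho|^2}\ge\frac s2|k|^2\av{|\hat\varrho|^2}.
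\]
The frequencies $|k|>1/\eps$ contribute at most $C\eta^{4d-4}\le C$ to $N(\varrho)$. This follows from \eqref{eq:tail} with $j=2$ and $a=\eps\le\eta^{1+d/4}$. Since $b_\alpha-\lambda\ge\frac12b_\alpha-\lambda\mathbf 1_{|k|\le K_0}$, we arrive at
\[
\av{\int\Phi(\varrho-\sigma)}\ge\frac s4\av{N(\varrho)}-C\tau\Lambda .
\]
Inserting this in \eqref{eq:step1} and recalling the value of $s$, we find
\begin{equation}\label{eq:step2}
Z\le C\gamma\tau\Lambda,\qquad \av{N(\varrho)}\le C\gamma^2\Lambda .
\end{equation}

\emph{Step 3. Closing the estimate.} From $b_\alpha^2\le C|k|^2b_\alpha$ and \ref{A}, we get $\|\mu\|_2^2\le C(N(\varrho)+1)$. Moreover,
\begin{equation}\label{eq:Gamma}
\Gamma\le\|\nabla^2\omega_\eta\|_2\|\mu\|_2\le C\eta^{-2-d/2}\|\mu\|_2 .
\end{equation}
By \eqref{eq:step2}, it follows that $\gamma\le1+C\theta\av{\|\mu\|_2^2}^{1/2}\le1+C_2\theta\sqrt\Lambda\,\gamma$. If $\theta^2\Lambda\le c_*:=(2C_2)^{-2}$, then $\gamma\le2$. This proves the first claim, and also gives $Z\le C\tau\Lambda$ and $s\ge c\tau$.

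\emph{Step 4. Translations.} Consider the two probability densities in the variables $(t,x,z)$
\[
\chi_\tau(t-t_0)\,\varrho(t,x)\,G_s(x-z)\qquad\text{and}\qquad\chi_\tau(t-t_0)\,\sigma(z)\,G_s(x-z).
\]
The $z$-marginal of the first is $\sigma$, so its entropy relative to the second is exactly $Z$. We apply Pinsker's inequality and integrate out $z$ to get
\[
\av{\|\varrho-G_s\star\sigma\|_1}\le\sqrt{2Z}\le C\eps\sqrt\Lambda .
\]
By \eqref{eq:heat}, $\|\nabla G_s\star\sigma\|_1\le\|\nabla\sigma\|_1\le\sqrt{I(\sigma)}\le\sqrt{Z/s}\le C\sqrt\Lambda$. The second claim follows from the triangle inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:est}, \ref{C} and \ref{D}]
Define
\[
\cG=\{t_0\in(\tau,T-\tau):\ \theta^2\Lambda(t_0)\le c_*\},\qquad \psi(t)=\int_\cG\chi_\tau(t-t_0)\diff t_0 .
\]
By \ref{A}, $\int_\tau^{T-\tau}\Lambda\diff t_0\le C$. Chebyshev's inequality shows that $\mathcal B=(-\tau,T+\tau)\setminus\cG$ has measure at most $C(\theta^2+\tau)$. For $t\in[0,T]$ we have $1-\psi(t)=\int_{\mathcal B}\chi_\tau(t-t_0)\diff t_0$. Young's inequality for convolutions then gives
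\[
\|1-\psi\|_{L^1}\le|\mathcal B|,\qquad \|\tau\psi'\|_{L^2}^2\le\|\chi'\|_1^2\,|\mathcal B| .
\]
For any $g\ge0$, $\int_0^T\psi g\diff t=\int_\cG\av g\diff t_0$. Integrating Proposition~\ref{prop:window} over $\cG$ therefore gives \ref{C}, as well as \ref{D} with the weight $\psi$. Removing that weight costs at most $2\|1-\psi\|_{L^1}$.
\end{proof}

\section{The limit $\eps,\eta,\alpha\to0$}\label{sec:lim}

We restore the index $n$, and write $\psi_n$ for the cut-off in \ref{C}. Theorem~\ref{thm:main} reduces to three lemmas.

\begin{lemma}\label{lem:comp}
Along a subsequence, $\varrho_n\to\varrho$ in $L^1_{t,x}$, $u_n\to\varrho$ in $C([0,T];L^2_x)$, and $J_n\rightharpoonup J$ weakly in $L^1_{t,x}$.
\end{lemma}

\begin{lemma}\label{lem:grad}
We have $\varrho\in L^\infty_tH^1_x\cap L^2_tH^2_x$ and $V'(\varrho)\in L^\infty_tL^2_x$. In $L^2_{t,x}$,
\[
\sqrt{\psi_n}\,\nabla u_n\to\nabla\varrho\ \text{ strongly},\qquad \sqrt{\psi_n}\,\mu_n\rightharpoonup\mu:=-\kappa\Delta\varrho+V'(\varrho)\ \text{ weakly}.
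\]
\end{lemma}

\begin{lemma}\label{lem:comm}
For every vector field $\varphi\in C_c^\infty((0,T)\times\R^d)$, we have $\sqrt{\psi_n}\,\omega_{\eta_n}\star\dv(\varrho_n\varphi)\to\dv(\varrho\varphi)$ strongly in $L^2_{t,x}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The stated convergences follow from Lemmas~\ref{lem:comp} and \ref{lem:grad}, estimate \ref{B}, conservation of mass, and $\psi_n\to1$ in $L^1$.

To identify $J$, we test the flux equation in \eqref{eq:mom} with $\psi_n\varphi$, where $\varphi$ is as in Lemma~\ref{lem:comm}:
\[
\iint\psi_nJ_n\cdot\varphi=\eps_n^2\iint J_n\cdot\p_t(\psi_n\varphi)+\iint\psi_nP_n:\nabla\varphi+\iint\psi_n\,\mu_n\;\omega_{\eta_n}\star\dv(\varrho_n\varphi).
\]
By \ref{B}, $J_n$ is bounded in $L^2_tL^1_x$. By \ref{C} and \eqref{as:scale}, both $1-\psi_n$ and $\eps_n^2\psi_n'$ tend to $0$ in $L^2(0,T)$. So the left side tends to $\iint J\cdot\varphi$, and the first term on the right tends to $0$. In the second term, $P_n\to D\varrho\,\Id$ in $L^1_{t,x}$. The third term is the product of a weakly and a strongly convergent sequence, by Lemmas~\ref{lem:grad} and \ref{lem:comm}. Thus
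\[
\iint J\cdot\varphi=\iint\big[D\varrho\dv\varphi+\mu\dv(\varrho\varphi)\big].
\]
By dominated convergence, this identity extends to $\varphi=\nabla\phi$ with $\phi\in C_c^\infty([0,T)\times\R^d)$. The mass equation gives in the limit $\int\varrho^0\phi(0)+\iint(\varrho\,\p_t\phi+J\cdot\nabla\phi)=0$, and \eqref{eq:weak} follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:comp}]
Probability measures with uniformly bounded second moments form a relatively compact set for $W_1$. By \eqref{eq:speed} and Ascoli's theorem, a subsequence satisfies $\sup_tW_1(\varrho_n(t),\varrho(t))\to0$. Hence $\hat u_n\to\hat\varrho$ uniformly on $[0,T]\times\{|k|\le K\}$ for every $K$. By \eqref{eq:symbol} and \ref{A},
\[
\int_{|k|>K}|\hat u_n|^2\diff k\le\frac C{\min(K^2,\alpha_n^{-2})},
\]
and so $u_n\to\varrho$ in $C([0,T];L^2_x)$.

For $a>0$, we have $\|G_a\star(\varrho_n-\varrho)\|_{L^1_x}\le\|\nabla G_a\|_1W_1(\varrho_n,\varrho)\to0$, uniformly in time. By \ref{D},
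\[
\|\varrho_n-G_a\star\varrho_n\|_{L^1_{t,x}}\le C(\sqrt a+\eps_n+\theta_n^2).
\]
Letting $n\to\infty$ and then $a\to0$ gives $\varrho_n\to\varrho$ in $L^1_{t,x}$.

Finally, \ref{B} implies $\iint_E|J_n|\le C(\iint_E\varrho_n)^{1/2}$ for all measurable sets $E\subset(0,T)\times\R^d$. Thus $J_n$ is equi-integrable and tight, and the Dunford-Pettis theorem applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:grad}]
On $\{|k|\le K\}$, the convergences $\hat u_n\to\hat\varrho$ and $b_{\alpha_n}\to\kappa|k|^2$ are uniform. Also $\psi_n\to1$ in $L^1$. We restrict the bounds on $Q(\varrho_n)$ and $\int\psi_nN(\varrho_n)$ to these frequencies, and let $n\to\infty$ and then $K\to\infty$. This gives $\varrho\in L^\infty_tH^1_x\cap L^2_tH^2_x$.

For the same reason, the frequencies $|k|\le K$ of $\sqrt{\psi_n}\nabla u_n$ and of $\sqrt{\psi_n}B_{\alpha_n}u_n$ converge strongly to those of $\nabla\varrho$ and $-\kappa\Delta\varrho$. By \ref{C}, the second sequence is bounded in $L^2_{t,x}$, so it converges weakly. The first converges strongly because
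\[
\int_0^T\psi_n\int_{|k|>K}|k|^2|\hat u_n|^2\diff k\diff t\le\frac C{\min(K^2,\alpha_n^{-2})}.
\]
Lastly, $\sqrt{\psi_n}\,V'(u_n)$ is bounded in $L^\infty_tL^2_x$ and converges locally in measure to $V'(\varrho)$. Hence it converges weakly, and $V'(\varrho)\in L^\infty_tL^2_x$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:comm}]
We follow the kernel domination argument of \cite{EPS}. Write $\omega_\eta\star\dv(g\varphi)=\varphi\cdot\nabla\omega_\eta\star g+\mathcal C_\eta g$, where
\[
\mathcal C_\eta g(x)=\int\nabla\omega_\eta(x-y)\cdot\big(\varphi(y)-\varphi(x)\big)\,g(y)\diff y .
\]
In view of Lemma~\ref{lem:grad}, it is enough to show that $\mathcal C_{\eta_n}\varrho_n\to\varrho\dv\varphi$ in $L^2_{t,x}$.

Let $\zeta(x)=(1+|x|)^{-d-2}$ and $\zeta_\eta=\eta^{-d}\zeta(\cdot/\eta)$. By \eqref{as:S}, $|\mathcal C_\eta g|\le C\zeta_\eta\star|g|$, so the operators $\mathcal C_\eta$ are uniformly bounded on $L^1_{t,x}$. For smooth compactly supported $g$, clearly $\mathcal C_\eta g\to g\dv\varphi$ in $L^1_{t,x}$. By density and Lemma~\ref{lem:comp}, $\mathcal C_{\eta_n}\varrho_n\to\varrho\dv\varphi$ in $L^1_{t,x}$.

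Since $\zeta(x-y)\ge\zeta(x)\zeta(y)$, we have $\zeta\le C\,\zeta\star\omega^S$. Therefore $|\mathcal C_{\eta_n}\varrho_n|\le C\zeta_{\eta_n}\star u_n$. The right side converges in $L^2_{t,x}$, and Vitali's theorem concludes the proof.
\end{proof}

\section{Convergence rate for arbitrary scalings}\label{sec:rate}

We now work on $\T^d$ with $V=0$, and constants may depend on $r$. Let $\mathcal K$ be the Fourier multiplier with symbol $m$, so that $\Phi=\mathcal K\varrho$ and $Q(g)=\int g\,\mathcal Kg$. The relations \eqref{eq:mom}, \eqref{eq:free} and Lemma~\ref{lem:mom} are unchanged. We need two lemmas, which are proved in Appendix~\ref{app:ineq}.

\begin{lemma}\label{lem:Leg}
Let $w\in\R^d$ and $S\in\R^{d\times d}$ satisfy $|w|+|S|\le R$. For $\eps\le\eps_0(R)$, we have pointwise
\[
2J\cdot w-(P-D\varrho\,\Id):S\le\cD+\varrho|w|^2+C(R)\,\eps^2\varrho .
\]
\end{lemma}

\begin{lemma}\label{lem:Four}
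Assume \eqref{as:Bessel}, and let $v$ be a smooth vector field on $\T^d$. For all $g\in L^1(\T^d)$ with zero mean, $|\int g\,v\cdot\nabla\mathcal Kg|\le C\,Q(g)$. The constant depends on finitely many derivatives of $v$, and not on $\eta,\alpha$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Set
\[
g=\varrho-r,\qquad v=-\nabla(D\log r-\kappa\Delta r),\qquad \nu=D\log r+\mathcal Kr,\qquad e=\nabla(\mathcal Kr+\kappa\Delta r).
\]
Then $\p_tr+\dv(rv)=0$ and $\nabla\nu=e-v$. By \eqref{as:S} and \eqref{eq:symbol}, $|m(k)-\kappa|k|^2|\le C(\eta^2+\alpha^2)|k|^4$, so $\|e\|_\infty\le C(\eta^2+\alpha^2)$. The relative free energy is
\[
\cH=\int h+D\int\varrho\log\frac\varrho r+\frac12Q(g)=\cF-\int\nu\varrho+\frac12Q(r).
\]
The three terms in its first expression are nonnegative, and $\cH(0)=0$. From \eqref{eq:mom} and the equation for $r$,
\begin{align*}
\frac{\diff}{\diff t}\Big[\frac12Q(r)-\int\nu\varrho\Big]&=\int\Big[-J\cdot\nabla\nu+D\varrho\,(\dv v+v\cdot\nabla\log r)-r\,v\cdot\nabla\mathcal Kg\Big],\\
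-\eps^2\frac{\diff}{\diff t}\int J\cdot v&=\int\Big[J\cdot(v-\eps^2\p_tv)-P:\nabla v+\varrho\,v\cdot\nabla\mathcal K\varrho\Big].
\end{align*}
We integrate these identities in time and add \eqref{eq:free}. With $w=v-\frac12(e+\eps^2\p_tv)$, the result is
\[
\Big[\cH-\eps^2\!\int J\cdot v\Big]_0^t\le\int_0^t\!\!\int\Big[-\cD+2J\cdot w-(P-D\varrho\,\Id):\nabla v+\varrho\,v\cdot(e-v)+g\,v\cdot\nabla\mathcal Kg\Big].
\]
We apply Lemmas~\ref{lem:Leg} and \ref{lem:Four}, and observe that
\[
|w|^2+v\cdot(e-v)=-\eps^2v\cdot\p_tv+\tfrac14|e+\eps^2\p_tv|^2\le C(\eps^2+\eta^4+\alpha^4).
\]
By \eqref{eq:gauss}, $\eps^2|\int J\cdot v|\le C\eps\int\sqrt{\varrho h}\le\frac12\cH+C\eps^2$. Hence
\[
\cH(t)\le C(\eps^2+\eta^4+\alpha^4)+C\int_0^t\cH\diff t',
\]
and Gronwall's lemma bounds $\cH$ by $C(\eps^2+\eta^4+\alpha^4)$. Since $\cH\ge D\iint f\log\frac f{rM}$, the theorem follows from Pinsker's inequality.
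\end{proof}

\section{Conclusion}\label{sec:concl}

The local equation \eqref{eq:CH} has been obtained from the kinetic equation \eqref{eq:V} in a single limit, in two settings. Theorem~\ref{thm:main} is global in time and allows general data and a double well, but it requires \eqref{as:scale}. Theorem~\ref{thm:rate} allows any scaling, such as $\eta=\alpha=\eps$, but it requires a smooth positive limit, well-prepared data, $V=0$ and \eqref{as:Bessel}.

We have not proved global convergence to weak solutions for arbitrary scalings, and we do not know whether it holds. The exponent in \eqref{as:scale} comes from \eqref{eq:Gamma}: the proof needs $\eps^2\|\nabla^2\Phi\|_\infty$ to be bounded at most times. A version of Proposition~\ref{prop:window} localized in space might lower it. The singular van der Waals potential of \cite{TN} is not covered either.

\appendix

\section{Proof of the transport inequality}\label{app:EVI}

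We use the theorem of Brenier \cite{Br} and the Jacobian equation of McCann \cite[Theorem 4.4]{Mc} in the following form. Let $g>0$ and $\sigma$ be probability densities on $\R^d$ with finite second moments. The optimal map $Y$ from $g$ to $\sigma$ is the gradient of a convex function on $\R^d$. Its distributional derivative is a nonnegative matrix-valued measure, whose absolutely continuous part $\nabla Y$ satisfies $g=\sigma(Y)\det\nabla Y$ almost everywhere.

The scheme of the proof is that of \cite{Lu}. The parameters are fixed here, and constants may depend on them. We regard $\Phi\in C([0,T];C_b^2)$ as given, so that \eqref{eq:V} is linear and order preserving.

\begin{proof}[Proof of Proposition~\ref{prop:EVI}]
\emph{Step 1. Regularization.} Suppose first that $f^0$ has compact support. Then all moments of $f$ are bounded on $[0,T]$. Let $\Psi=c(1+|x|^2)^{-(d+3)/2}$ have unit mass, and denote by a subscript $a$ the convolution in $x$ with $a^{-d}\Psi(\cdot/a)$.

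For fixed $a>0$, we have $\varrho_a\ge c\Psi$. The functions $\varrho_a$, $J_a$, $P_a$, $(\varrho\nabla\Phi)_a$ and all their $x$-derivatives are continuous in $(t,x)$ and are $O(\Psi)$. By \eqref{eq:mom}, the same holds for $\p_t\varrho_a$ and $\p_tJ_a$. So $w=J_a/\varrho_a$ is $C^1$ and bounded, with bounded first derivatives.

Let $\tilde\Theta$ and $\tilde h$ be the quantities $\Theta$ and $h$ associated with $f_a$. By joint convexity of relative entropy, $\int\tilde h\le\int h$. With $A=\p_tw+w\cdot\nabla w$, the flux equation becomes
\begin{equation}\label{eq:acc}
\eps^2\varrho_aA+J_a=-\dv\tilde\Theta-(\varrho\nabla\Phi)_a .
\end{equation}

\emph{Step 2. Second variation.} Let $q_a=\frac12W_2^2(\varrho_a,\sigma)$, and fix $t$. Let $Y$ be the optimal map from $\varrho_a(t)$ to $\sigma$, and let $X_s$ be the flow of $w$ with $X_t(x)=x$. As $X_s$ transports $\varrho_a(t)$ to $\varrho_a(s)$,
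\[
q_a(s)\le\frac12\int|X_s-Y|^2\varrho_a(t)\diff x,\qquad\text{with equality at }s=t .
\]
The right side is $C^2$ in $s$, with second derivative bounded uniformly in $s$ and $t$. Hence $q_a$ is semiconcave, and the singular part of $q_a''$ is nonpositive. For almost every $t$,
\[
q_a'=\int J_a\cdot(x-Y),\qquad q_a''\le\int\Big[\frac{|J_a|^2}{\varrho_a}+\varrho_aA\cdot(x-Y)\Big].
\]
Together with \eqref{eq:acc}, this gives
\begin{equation}\label{eq:second}
\eps^2q_a''+q_a'\le\int\Big[\eps^2\frac{|J_a|^2}{\varrho_a}-\dv\tilde\Theta\cdot(x-Y)\Big]+\int(\varrho\nabla\Phi)_a\cdot(Y-x).
\end{equation}

\emph{Step 3. The stress.} The matrix $\tilde\Theta$ is smooth and positive definite, $|\tilde\Theta|+|\nabla\tilde\Theta|\le C\varrho_a$, and $Y\in L^2(\varrho_a)$. We integrate by parts against a cut-off, discard the singular part of the derivative of $Y$, which has the right sign, and remove the cut-off:
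\[
-\int\dv\tilde\Theta\cdot(x-Y)\le\int\big(\tr\tilde\Theta-\tilde\Theta:\nabla Y\big).
\]
For positive definite matrices, $\tr(A_1A_2)\ge d+\log\det A_1+\log\det A_2$. We apply this with $A_1=\tilde\Theta/(D\varrho_a)$ and $A_2=\nabla Y$, and use \eqref{eq:gauss} for $f_a$. The first integral in \eqref{eq:second} is then at most
\[
2\int\tilde h-D\int\varrho_a\log\det\nabla Y\le2\int h+D\big(H(\sigma)-H(\varrho_a)\big),
\]
by the Jacobian equation.

\emph{Step 4. The force.} Let $R_a=(\varrho\nabla\Phi)_a-\varrho_a\nabla\Phi$. The Cauchy-Schwarz inequality gives $\int|R_a|^2/\varrho_a\le\Gamma^2a^2\int|y|^2\Psi$. By Taylor's formula,
\[
\nabla\Phi(x)\cdot(Y-x)\le\Phi(Y)-\Phi(x)+\frac\Gamma2|Y-x|^2 .
\]
So the second integral in \eqref{eq:second} is at most $\int\Phi(\sigma-\varrho_a)+\Gamma q_a+Ca\Gamma\sqrt{q_a}$.

Now let $a\to0$. We have $W_2(\varrho_a,\varrho)\le Ca$ uniformly in time. Also $\liminf H(\varrho_a)\ge H(\varrho)$, and $H(\varrho_a)$ is bounded below uniformly in $t$ and $a\le1$. After testing with a nonnegative function of time, Fatou's lemma yields \eqref{eq:EVI}.

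\emph{Step 5. General data.} Let $g_j$ solve the linear equation with datum $f^0\mathbf 1_{|x|+|\xi|\le j}$. Order preservation and conservation of mass give $0\le g_j\uparrow f$. The previous steps apply to $g_j/\|g_j\|_{L^1_{x,\xi}}$. We have
\[
g_j|\log g_j|\le f\log_+f+(|x|^2+|\xi|^2)f+Ce^{-(|x|^2+|\xi|^2)/2},
\]
and a similar bound for $\int g_j\diff\xi$ in terms of $\varrho$. These majorants are integrable, also in time, by \eqref{eq:free} and the moment bounds. By dominated convergence, the entropies, the kinetic energy and the term $\int\Phi\varrho$ converge in $L^1(0,T)$, and hence so does $\int h$. The spatial densities converge in $L^1$ with dominated second moments, so $q$ converges pointwise and boundedly. Thus \eqref{eq:EVI} passes to the limit.
\end{proof}

\section{Two inequalities for the relative free energy}\label{app:ineq}

\begin{proof}[Proof of Lemma~\ref{lem:Leg}]
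For $y>0$, maximization in $y$ shows that
\begin{align*}
z(y-1)&\le(y\log y-y+1)+e^z-1-z&&(z\in\R),\\
z(y-1)&\le(y-1-\log y)-z-\log(1-z)&&(z<1).
\end{align*}
The two brackets on the right are nonnegative and add up to $(y-1)\log y$. For $|z|\le1/2$ we add the two inequalities. For $|z|>1/2$ we use the first one with $2z$ in place of $z$. In both cases,
\[
2z(y-1)\le(y-1)\log y+z^2+\tfrac12z^3+Cz^4e^{2|z|}.
\]
We take
\[
y=\frac f{\varrho M},\qquad z=\frac\eps D\,w\cdot\xi-\frac{\eps^2}{2D}\,S:\xi\otimes\xi,
\]
multiply by $D\varrho M/\eps^2$ and integrate in $\xi$. The left side becomes $2J\cdot w-(P-D\varrho\,\Id):S$, and the first term on the right becomes $\cD$. Odd moments of $M$ vanish, so $\int z^2M=\eps^2|w|^2/D+O(\eps^4)$ and $\int z^3M=O(\eps^4)$. Finally, $\int z^4e^{2|z|}M=O(\eps^4)$ when $\eps^2R\le1/4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Four}]
By \eqref{as:Bessel} and \eqref{eq:symbol}, $|k||\nabla m(k)|\le C_0m(k)$ with $C_0$ independent of $\eta$ and $\alpha$. We integrate $\nabla\log m$ along a ray and an arc of a circle, or use that $m$ is even if $d=1$. This gives
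\[
m(k)\le C\max\Big(\frac{|k|}{|p|},\frac{|p|}{|k|}\Big)^{C_0}m(p),\qquad k,p\ne0 .
\]
We deduce that, for $k,p\in\mathbb Z^d\setminus\{0\}$,
\begin{equation}\label{eq:mult}
|k\,m(k)-p\,m(p)|\le C|k-p|^{C_0+1}\sqrt{m(k)m(p)} .
\end{equation}
Indeed, if $|k-p|\le|k|/2$, the values of $m$ on the segment $[k,p]$ are comparable and the mean value theorem applies. Otherwise $1\le|k|,|p|\le3|k-p|$, and each of the two terms on the left satisfies the bound separately.

The integral to be estimated is real, so we may average it with its complex conjugate. Up to a normalizing constant, it then equals
\[
\sum_{k,p\ne0}\overline{\hat g(p)}\,\hat g(k)\;i\,\hat v(p-k)\cdot\big(k\,m(k)-p\,m(p)\big).
\]
By \eqref{eq:mult} and Young's inequality, this sum is bounded by $C\,Q(g)\sum_l|l|^{C_0+1}|\hat v(l)|$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, 2008.

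\bibitem{Br} Y. Brenier, \emph{Polar factorization and monotone rearrangement of vector-valued functions}, Comm. Pure Appl. Math. 44 (1991), 375--417.

\bibitem{CJ} Y.-P. Choi and J. Jung, \emph{A unified relative entropy framework for macroscopic limits of Vlasov-Fokker-Planck equations}, arXiv:2510.17455.

\bibitem{EGSS} C. Elbar, P. Gwiazda, J. Skrzeczkowski and A. \'Swierczewska-Gwiazda, \emph{From nonlocal Euler-Korteweg to local Cahn-Hilliard via the high-friction limit}, arXiv:2305.01348.

\bibitem{EMPS} C. Elbar, M. Mason, B. Perthame and J. Skrzeczkowski, \emph{From Vlasov equation to degenerate nonlocal Cahn-Hilliard equation}, Comm. Math. Phys. 401 (2023); arXiv:2208.01026.

\bibitem{EPS} C. Elbar, B. Perthame and J. Skrzeczkowski, \emph{On the limit problem arising in the kinetic derivation of the Cahn-Hilliard equation}, arXiv:2306.06486.

\bibitem{ES} C. Elbar and J. Skrzeczkowski, \emph{Degenerate Cahn-Hilliard equation: From nonlocal to local}, J. Differential Equations 364 (2023), 576--611.

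\bibitem{LT} C. Lattanzio and A. E. Tzavaras, \emph{From gas dynamics with large friction to gradient flows describing diffusion theories}, Comm. Partial Differential Equations 42 (2017), 261--290.

\bibitem{LL} B. Li and J. Lu, \emph{Space-time HWI inequalities and the Wasserstein current for kinetic equations}, arXiv:2611.04831.

\bibitem{Lu} J. Lu, \emph{A sharp hypocoercive entropy decay estimate for underdamped Langevin dynamics}, arXiv:2605.01933.

\bibitem{MMS} D. Matthes, R. J. McCann and G. Savar\'e, \emph{A family of nonlinear fourth order equations of gradient flow type}, Comm. Partial Differential Equations 34 (2009), 1352--1397.

\bibitem{Mc} R. J. McCann, \emph{A convexity principle for interacting gases}, Adv. Math. 128 (1997), 153--179.

\bibitem{Se} S. Serfaty, \emph{Mean field limit for Coulomb-type flows}, Duke Math. J. 169 (2020), 2887--2935.

\bibitem{TN} S. Takata and T. Noguchi, \emph{A simple kinetic model for the phase transition of the van der Waals fluid}, J. Stat. Phys. 172 (2018), 880--903.

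\end{thebibliography}
\end{document}
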